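\documentclass[a4paper,11pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}

\newcommand{\Indic}[1]{\mathds{1}\{#1\}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\A}{\bm{A}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\one}{\bm{1}}

\begin{document}

\title{RAP-modulated Fluid Processes:\\ A Short Proof of the First Passage and Stationary Formulae}
\author{Claude}
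\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bean, Nguyen, Nielsen and Peralta on the stationary distribution of a fluid queue modulated by a rational arrival process (RAP), and of the first passage formulae behind it. No decomposition of sample paths is needed. The Riccati equation is solved by monotone iteration in the cone generated by the state space, and the formulae then follow from one martingale identity. The argument covers zero rates directly, and it determines exactly when the limits in the theorem exist.
\end{abstract}

\section{Introduction}

A \emph{stochastic fluid model} consists of a finite Markov jump process and a level that moves at a speed selected by the current state. Its first passage probabilities and the stationary density of its queue are matrix-exponential, with parameters built from one solution $\Psi$ of an algebraic Riccati equation; see \cite{Rogers,Asmussen} and the survey \cite{LN}.

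The \emph{rational arrival processes} (RAP) of Asmussen and Bladt \cite{AB} retain the matrix calculus of Markovian arrival processes but drop the sign constraints. The hidden chain is replaced by an \emph{orbit process}, a piecewise deterministic Markov process (PDMP) whose states are row vectors. Bean, Nguyen, Nielsen and Peralta \cite{BNNP} let an orbit process drive a fluid level and showed that the classical formulae survive. Their main result is the stationary distribution of the queue \cite[Theorems 4.11 and 5.6]{BNNP}. Its proof runs through five inductions, each of which sorts the sample paths into classes and produces a recursion of matrix integrals. We know of no other proof, and the recent application to scale functions in \cite{AP} draws on the results of \cite{BNNP}.

Here we replace those inductions by two observations. First, the generator of the orbit acts on linear functions as a single matrix $T$. Second, the off-diagonal blocks of $T$, whatever the signs of their entries, preserve the cones generated by the state space. The second fact lets us construct $\Psi$ algebraically. By the first, optional stopping then gives the first passage formulae, and two test functions give the occupation measure of the queue. The stationary distribution is read off from this measure.

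The tools have well-known precedents. Identifying $\Psi$ through a bounded martingale is the method of \cite{BRW,LMRW,Rogers} for Markov chains, and our use of exponential test functions follows \cite{AK}. The monotone iteration is that of Guo \cite{Guo}. Vladu and Rantzer \cite{VR} carried it over to general cones for a stable coefficient matrix; ours is singular, and we give the argument in full. Discounted versions of $\Psi$ and the censoring of zero rates are standard for Markovian models \cite{BOT}. Our contribution is to show that these tools apply to orbit processes and suffice for the whole theorem.

The theorem of \cite{BNNP} concerns limits as $t\to\infty$ whose existence is not established there. We prove that they always exist in the Ces\`aro sense, so the formulae hold whenever the ordinary limits exist. We also give a necessary and sufficient condition for the latter, and an example in which it fails.

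Section~\ref{sec:model} recalls the model and proves the two observations. Section~\ref{sec:passage} treats first passages, and Section~\ref{sec:queue} the stationary distribution. Numbered references to \cite{BNNP} are to its arXiv version of January 2021, none of whose results is used in our proofs.

\section{RAP-modulated fluid process}\label{sec:model}

\subsection{Definition}

Split the coordinates of $\mathds{R}^\eta$ into blocks, each carrying a label from $\mathcal{S}=\{+,-,0\}$. For each block $i$, let $\Z_i$ be a bounded set of row vectors $\bm a$ which are supported on that block and satisfy $\bm a\one=1$, where $\one$ is a column of ones. We assume that $\Z_i$ spans its block; this is the minimality condition of \cite{BNNP}. Let $\Z^k$ be the union of the sets $\Z_i$ with label $k$, and let $\Z=\Z^+\cup\Z^-\cup\Z^0$.

Let $T$ be a real matrix with $T\one=\bm 0$, and let $T_{ij}$ be its $(i,j)$ block, padded with zeros. The \emph{orbit process} $\{\A_t\}_{t\ge0}$ is the c\`adl\`ag PDMP on $\Z$ which behaves as follows at $\bm a\in\Z_i$.
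\begin{itemize}
\item It moves with velocity $\bm aT_{ii}-(\bm aT_{ii}\one)\bm a$, and this flow stays in $\Z_i$.
\item For $j\ne i$, the vector $\bm aT_{ij}$ is a nonnegative multiple of a point of $\Z_j$. The orbit jumps to that point at rate $\bm aT_{ij}\one$.
\end{itemize}
In particular $\bm aT_{ij}$ vanishes when the rate does, as is implicit in \cite{BNNP}. The jump rates are bounded because $\Z$ is. We write $\Prob_{\al}$ and $\E_{\al}$ when $\A_0=\al$. Grouping coordinates by label, we write $\bm a=(\bm a^+,\bm a^-,\bm a^0)$ for any row vector, and
\[
T=\begin{pmatrix}C^+&D^{+-}&D^{+0}\\ D^{-+}&C^-&D^{-0}\\ D^{0+}&D^{0-}&C^0\end{pmatrix},
\qquad
\Lambda=\begin{pmatrix}I&0&0\\0&-I&0\\0&0&0\end{pmatrix}.
\]
The set $\Z^0$ may be empty, in which case every term involving the label $0$ is omitted.

The \emph{level} and the \emph{queue} are
\[
R_t=\int_0^t\big(\Indic{\A_s\in\Z^+}-\Indic{\A_s\in\Z^-}\big)\dd s,
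\qquad Q_t=R_t-\min_{s\le t}R_s .
\]
Thus $\dot R_t\A_t=\A_t\Lambda$ and $\dot Q_t\A_t=\A_t\Lambda\Indic{Q_t>0}$ for almost every $t$. For $x\ge0$ let
\[
\tau^x=\inf\{t\ge0:R_t<-x\},\qquad \tau=\tau^0 .
\]
When $\tau^x$ is finite, $R_{\tau^x}=-x$ and, by right-continuity, $\A_{\tau^x}\in\Z^-$. If $\A_0\in\Z^+$, then $\tau$ is almost surely the first return time of the level to $0$. Indeed, given the past up to a jump, the moment at which the level would reach $0$ is known, while the time of the next jump has no atoms; so no jump occurs at that moment. As in \cite{BNNP}, the following is assumed throughout.

\begin{Condition}\label{cond:exit}
For $k\in\{+,-\}$ and every initial state in $\Z^k\cup\Z^0$, the orbit leaves $\Z^k\cup\Z^0$ almost surely.
\end{Condition}

\subsection{Properties of the orbit process}

\begin{Lemma}\label{lem:mart}
Let $\{Y_t\}$ be an adapted, absolutely continuous, matrix-valued process such that $Y$ and $\dot Y$ are bounded by constants on bounded time intervals. Then
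\[
\A_tY_t-\int_0^t\A_s(TY_s+\dot Y_s)\,\dd s
\]
is a martingale.
\end{Lemma}

\begin{proof}
The generator of a PDMP is the derivative along the flow plus the sum of the jump rates times the corresponding increments \cite{Davis}. Applied to the identity function at $\bm a\in\Z_i$, it gives
\[
\bm aT_{ii}-(\bm aT_{ii}\one)\bm a+\sum_{j\ne i}\big(\bm aT_{ij}-(\bm aT_{ij}\one)\bm a\big)=\bm aT-(\bm aT\one)\bm a=\bm aT .
\]
Since states and rates are bounded, Dynkin's formula shows that $\bm M_t=\A_t-\int_0^t\A_sT\,\dd s$ is a martingale, with integrable variation on bounded intervals. By integration by parts, the process in the statement equals $\A_0Y_0+\int_0^t\dd\bm M_s\,Y_s$.
\end{proof}

For $J\subset\mathcal S$, let $T^J$ and $\bm a^J$ be the restrictions of $T$ and $\bm a$ to the coordinates with labels in $J$, and let $\rho$ be the exit time from $\Z^J=\bigcup_{k\in J}\Z^k$. Stop $\bm M$ at $\rho$ and keep those coordinates. Since $\A^J_\rho=\bm 0$, the function $\bm u(t)=\E_{\al}[\A_t^J\Indic{t<\rho}]$ satisfies $\bm u(t)=\al^J+\int_0^t\bm u(s)T^J\dd s$. Hence
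\begin{equation}\label{eq:mean}
\E_{\al}\big[\A^J_t\Indic{t<\rho}\big]=\al^Je^{T^Jt},\qquad \al\in\Z^J .
\end{equation}
The states span the space, so two consequences follow. Taking $J=\mathcal S$, the matrices $e^{Tt}$, $t\ge0$, are bounded. By Condition~\ref{cond:exit}, the matrices $T^{\{+,0\}}$, $T^{\{-,0\}}$ and $C^0$ are \emph{stable}, that is, their eigenvalues have negative real parts.

Next, let $\mathcal K^J$ be the closed convex cone generated by $\{\bm a^J:\bm a\in\Z^J\}$; it is the direct sum of the cones of the single labels in $J$. For a matrix $M$ with rows indexed by $J$ and columns by $J'$, write $M\succeq0$ if $\mathcal K^JM\subset\mathcal K^{J'}$. For a column vector $\bm y$, write $\bm y\succeq0$ if $\mathcal K^J\bm y\subset[0,\infty)$. From now on \emph{nonnegative}, \emph{increasing} and \emph{decreasing} refer to this order. Sums, products, limits and blocks of nonnegative matrices are nonnegative. We have $I\succeq 0$ and $\one\succeq0$, the jump rule gives $D^{k\ell}\succeq0$, and \eqref{eq:mean} gives $e^{T^Jt}\succeq0$.

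\begin{Lemma}\label{lem:cone}
Let $\kappa=\sup_{\bm a\in\Z}|\bm a|$.
\begin{enumerate}
\item[(a)] If $M\succeq0$, then $|\bm aM|\le\kappa\,\bm aM\one$ for all $\bm a$ in the cone of its rows. Hence the nonnegative matrices with $M\one\preceq\one$ form a bounded set, in which every increasing sequence converges.
\item[(b)] If $e^{Mt}\succeq0$ for all $t\ge0$ and $P\succeq0$, then $e^{(M+P)t}\succeq e^{Mt}$ for all $t\ge0$.
\item[(c)] If $e^{Mt}\succeq0$ for all $t\ge0$, then $M$ is stable if and only if $(-M)^{-1}$ exists and is nonnegative.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The inequality $|\bm b|\le\kappa\,\bm b\one$ holds on $\Z$, and so on the cones; take $\bm b=\bm aM$. For the rest, let $\bm a$ run through a basis of states and apply the inequality to $M$ and to the increments of the sequence.

(b) Since $e^{Pt/n}\succeq I$, we have $(e^{Mt/n}e^{Pt/n})^n\succeq e^{Mt}$. The left side tends to $e^{(M+P)t}$.

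(c) If $M$ is stable, then $(-M)^{-1}=\int_0^\infty e^{Mt}\dd t\succeq0$. Conversely, if $(-M)^{-1}\succeq0$, then $\int_0^te^{Ms}\dd s=(I-e^{Mt})(-M)^{-1}\preceq(-M)^{-1}$ for all $t$. By (a), $e^{Ms}$ is absolutely integrable, so $M$ is stable.
\end{proof}

\section{First passages}\label{sec:passage}

\subsection{The Riccati equation}

We discount at rate $q\ge0$ and eliminate the zero rates. For $\{k,\ell\}=\{+,-\}$, set
\[
N_q=(qI-C^0)^{-1},\qquad C^k_q=C^k-qI+D^{k0}N_qD^{0k},\qquad D^{k\ell}_q=D^{k\ell}+D^{k0}N_qD^{0\ell}.
\]
At $q=0$ the last two are the matrices $C^{k*}$ and $D^{k\ell*}$ of \cite{BNNP}.

The matrix $N_q=\int_0^\infty e^{-qt}e^{C^0t}\dd t$ is nonnegative and decreasing in $q$. So is $D_q^{k\ell}$ and, by Lemma~\ref{lem:cone}(b), so is $e^{C^k_qy}$ for each $y\ge0$. By the Schur complement formula, $(-C_q^k)^{-1}$ is a diagonal block of $(qI-T^{\{k,0\}})^{-1}\succeq0$, so $C^k_q$ is stable by Lemma~\ref{lem:cone}(c). Finally, $T\one=\bm0$ gives
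\begin{equation}\label{eq:rows}
C^k_q\one+D_q^{k\ell}\one=-q\big(\one+D^{k0}N_q\one\big)\preceq0 .
\end{equation}

\begin{Proposition}\label{prop:riccati}
For $q\ge0$, the recursion
\begin{equation}\label{eq:iter}
\Psi_q^{(0)}=0,\qquad
C_q^+\Psi_q^{(n+1)}+\Psi_q^{(n+1)}C_q^-=-D_q^{+-}-\Psi_q^{(n)}D_q^{-+}\Psi_q^{(n)}
\end{equation}
determines a sequence that increases to a matrix $\Psi_q\succeq0$ with $\Psi_q\one\preceq\one$ and
\begin{equation}\label{eq:riccati}
C_q^+\Psi_q+\Psi_qC_q^-+D_q^{+-}+\Psi_qD_q^{-+}\Psi_q=0 .
\end{equation}
Moreover, $\Psi_q\to\Psi_0$ as $q\downarrow0$.
\end{Proposition}

\begin{proof}
As $C_q^+$ and $C_q^-$ are stable, the linear equation in \eqref{eq:iter} has the unique solution
\[
\Psi_q^{(n+1)}=\int_0^\infty e^{C_q^+y}\big(D_q^{+-}+\Psi_q^{(n)}D_q^{-+}\Psi_q^{(n)}\big)e^{C_q^-y}\,\dd y .
\]
Hence the iterates are nonnegative, increasing in $n$, and decreasing and continuous in $q$. Suppose that $\Psi_q^{(n)}\one\preceq\one$. Multiplying \eqref{eq:iter} by $\one$, and using $\Psi_q^{(n)}\preceq\Psi_q^{(n+1)}$ and then \eqref{eq:rows} twice,
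\[
-C_q^+\Psi_q^{(n+1)}\one\preceq D_q^{+-}\one+\Psi_q^{(n+1)}\big(D_q^{-+}\one+C_q^-\one\big)\preceq D_q^{+-}\one\preceq-C_q^+\one .
\]
Premultiplying by $(-C_q^+)^{-1}\succeq0$ gives $\Psi_q^{(n+1)}\one\preceq\one$. By Lemma~\ref{lem:cone}(a) the sequence converges, and its limit solves \eqref{eq:riccati}. For the last claim, apply Lemma~\ref{lem:cone}(a) to $0\preceq\Psi_0-\Psi_q\preceq\Psi_0-\Psi_q^{(n)}$, and let first $q\downarrow0$ and then $n\to\infty$.
\end{proof}

Define $U_q=C_q^-+D_q^{-+}\Psi_q$, $K_q=C_q^++\Psi_qD_q^{-+}$ and
\[
H_q=\begin{pmatrix}\Psi_q\\ I\\ N_q(D^{0+}\Psi_q+D^{0-})\end{pmatrix},\qquad
G_q=\big(\,I,\ \ \Psi_q,\ \ (D^{+0}+\Psi_qD^{-0})N_q\,\big).
\]
We write $\Psi,U,K,H,G$ for the values at $q=0$, which are also the limits as $q\downarrow0$. Block multiplication gives
\begin{equation}\label{eq:key}
(T-qI)H_q=-\Lambda H_qU_q,\qquad G_q(T-qI)=K_qG_q\Lambda .
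\end{equation}
In each identity, one block is \eqref{eq:riccati} and the other two hold by definition. By Lemma~\ref{lem:cone}(b), $e^{U_qx}$ and $e^{K_qx}$ are nonnegative for $x\ge0$. Also $U_q\one\preceq0$ by \eqref{eq:rows}, so $e^{U_qx}\one=\one+\int_0^xe^{U_qy}U_q\one\,\dd y\preceq\one$. Therefore $e^{U_qx}$ is bounded on $x\ge0$.

\subsection{First returns and downward records}

\begin{theorem}\label{th:passage}
For $\al\in\Z$, $x\ge0$ and $q\ge0$,
\[
\E_{\al}\big[e^{-q\tau^x}\A^-_{\tau^x}\Indic{\tau^x<\infty}\big]=\al H_qe^{U_qx}.
\]
At $q=0$ the right side is $\al^+\Psi e^{Ux}$ for $\al\in\Z^+$, and $\al^-e^{Ux}$ for $\al\in\Z^-$. Multiplying it by $\one$ gives $\Prob_{\al}(\tau^x<\infty)$.
\end{theorem}

\begin{proof}
Let $q>0$ and $Y_t=e^{-qt}H_qe^{U_q(R_t+x)}$. By \eqref{eq:key},
\[
\A_t(TY_t+\dot Y_t)=e^{-qt}\A_t\big[(T-qI)H_q+\Lambda H_qU_q\big]e^{U_q(R_t+x)}=\bm0,
\]
so $\A_tY_t$ is a martingale by Lemma~\ref{lem:mart}. Up to time $\tau^x$ we have $R_t+x\ge0$, so it is bounded by a constant times $e^{-qt}$. At time $\tau^x$ it equals $e^{-q\tau^x}\A^-_{\tau^x}$. Stop at $\tau^x\wedge t$ and let $t\to\infty$. The case $q=0$ follows by letting $q\downarrow0$.
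\end{proof}

Together with Proposition~\ref{prop:riccati}, this contains Corollary 4.2, Theorem 4.4 and Corollary 4.5 of \cite{BNNP}, and their extensions to zero rates. The pathwise meaning of the individual iterates, an intermediate step in \cite{BNNP}, is not needed here and we do not rederive it.

\section{Stationary distribution of the queue}\label{sec:queue}

\subsection{Occupation measures}

\begin{theorem}\label{th:occ}
Let $\al\in\Z$ and $q>0$, and let $\sigma$ be either $\tau$ or $\infty$. Put
\[
\bm\mu(\dd x)=\E_{\al}\int_0^\sigma e^{-qt}\A_t\Indic{Q_t\in\dd x}\,\dd t,\qquad \bm p_q=\bm\mu(\{0\}).
\]
Then $\bm p_q^+=\bm 0$ and
\begin{equation}\label{eq:occ}
\bm\mu(\dd x)=(\al+\bm p_qT)^+e^{K_qx}G_q\,\dd x\qquad\text{on }(0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
The queue increases strictly while the orbit is in $\Z^+$, so $\bm p_q^+=\bm0$. Let $\phi$ be a bounded matrix-valued function on $[0,\infty)$ with a bounded continuous derivative. Apply Lemma~\ref{lem:mart} to $Y_t=e^{-qt}\phi(Q_t)$, stop at $\sigma\wedge t$ and let $t\to\infty$. Since $Q_0=0$, and $Q_\sigma=0$ when $\sigma<\infty$, we obtain
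\begin{equation}\label{eq:test}
\int_{(0,\infty)}\bm\mu(\dd x)\big[(T-qI)\phi(x)+\Lambda\phi'(x)\big]=-\bm b\,\phi(0),
\end{equation}
where $\bm b=\al+\bm p_q(T-qI)-\E_{\al}[e^{-q\sigma}\A_\sigma\Indic{\sigma<\infty}]$. Note that $\bm b^+=(\al+\bm p_qT)^+$.

First take $\phi(x)=H_qe^{U_qx}$. The integrand vanishes by \eqref{eq:key}, so $\bm bH_q=\bm0$.

Next take $\phi(x)=e^{-zx}I$ with $z>0$. With $\widehat{\bm\mu}(z)=\int_{(0,\infty)}e^{-zx}\bm\mu(\dd x)$, we get
\begin{equation}\label{eq:pencil}
\widehat{\bm\mu}(z)(T-qI-z\Lambda)=-\bm b .
\end{equation}
Letting $z\to\infty$ in the block with label $0$ shows that $\bm b^0=\bm0$. Then $\bm bH_q=\bm0$ reads $\bm b^-=-\bm b^+\Psi_q$, so $\bm b=\bm b^+G_q\Lambda$. By \eqref{eq:key}, $G_q(T-qI-z\Lambda)=(K_q-zI)G_q\Lambda$. Hence $\bm b^+(zI-K_q)^{-1}G_q$ also solves \eqref{eq:pencil}.

The polynomial $\det(T-qI-z\Lambda)$ is nonzero at $z=0$, because $e^{Tt}$ is bounded. The two solutions therefore agree for all large $z$, and \eqref{eq:occ} follows from the uniqueness of Laplace transforms.
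\end{proof}

The choice $\sigma=\tau$ yields the excursion formulae in \cite[Theorems 4.8, 5.4, 5.5 and Corollary~4.9]{BNNP}. Let $\mathcal U^x$ and $\mathcal D^x$ be the sets of finite times $u\le\tau$ at which $R_u=x$ and, respectively, $\A_u\in\Z^+$ and $\A_u\in\Z^-$.

\begin{Corollary}\label{cor:cross}
For $\al\in\Z^+$ and $x\ge0$,
\begin{gather}
\E_{\al}\int_0^\tau\A_t\Indic{R_t\in\dd x}\,\dd t=\al^+e^{Kx}G\,\dd x,\label{eq:exc}\\
\E_{\al}\sum_{u\in\mathcal U^x}\A^+_u=\al^+e^{Kx},\qquad
\E_{\al}\sum_{u\in\mathcal D^x}\A^-_u=\al^+e^{Kx}\Psi .\nonumber
\end{gather}
\end{Corollary}

\begin{proof}
Take $\sigma=\tau$ in Theorem~\ref{th:occ}. Then $\bm p_q=\bm0$ and $Q=R$ on $[0,\tau]$, so we have the discounted form of \eqref{eq:exc}. The level moves at unit speed on $\Z^+\cup\Z^-$, so a change of variables gives, for almost every $x$,
\[
\E_{\al}\sum_{u\in\mathcal U^x}e^{-qu}\A^+_u=\al^+e^{K_qx},\qquad
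\E_{\al}\sum_{u\in\mathcal D^x}e^{-qu}\A^-_u=\al^+e^{K_qx}\Psi_q .
\]
Let $0=s_0<s_1<\cdots$ list time $0$ and the jump times. Each interval $[s_n,s_{n+1})$ contributes at most one term to either sum. That term is at most $\kappa e^{-qs_n}$ in norm, and is right-continuous in $x\ge0$ in the first sum and left-continuous in $x>0$ in the second. Since the rates are bounded, $\E_{\al}\sum_ne^{-qs_n}<\infty$. By dominated convergence the identities hold for every $x$; the second one at $x=0$ is Theorem~\ref{th:passage}.

Now let $q\downarrow0$. After multiplication by $\one$, monotone convergence shows that the numbers of crossings and the time spent in a bounded set of levels have finite means. Dominated convergence then gives the vector identities.
\end{proof}

\subsection{Inversion in time}

This subsection serves only to show that the limits below exist and commute with $\dd/\dd x$. Let $\mathcal B$ be the set of functions of $q>0$ of the form $c+\int_0^\infty e^{-qt}w(t)\dd t$, where $w$ is continuous and integrable on $[0,\infty)$ and tends to $0$. With the norm $|c|+\|w\|_1+\|w\|_\infty$, it is a Banach algebra, because products correspond to convolutions.

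\begin{Lemma}\label{lem:algebra}
The entries of $e^{(K_q+qI)x}G_q$ belong to $\mathcal B$, and depend continuously on $x\ge0$ in its norm.
\end{Lemma}

\begin{proof}
As $C^0$ is stable, the entries of $N_q$, $C^k_q+qI$ and $D_q^{k\ell}$ lie in $\mathcal B$. By Theorem~\ref{th:passage}, applied to a basis of initial states, the entries of $\Psi_q$ are Laplace transforms of finite signed measures. Rewrite \eqref{eq:riccati} as
\[
\Psi_q=\frac1{2q+1}\Big[\Psi_q+(C_q^++qI)\Psi_q+\Psi_q(C_q^-+qI)+D_q^{+-}+\Psi_qD_q^{-+}\Psi_q\Big].
\]
The bracket is the transform of a finite measure, and the factor in front convolves this measure with $\frac12e^{-t/2}$. So $\Psi_q$ is the transform of an integrable function. The bracket is then a constant plus such a transform, and the same convolution shows that $\Psi_q$ has entries in $\mathcal B$. Thus $G_q$ and $K_q+qI$ have entries in $\mathcal B$, and the exponential series converges in $\mathcal B$, locally uniformly in $x$.
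\end{proof}

Accordingly, write $e^{(K_q+qI)x}G_q=V_x+\int_0^\infty e^{-qt}W_x(t)\dd t$. For a bounded continuous row-vector function $\bm u$, let
\[
(L_x\bm u)(t)=\bm u(t)V_x+\int_0^t\bm u(t-s)W_x(s)\,\dd s .
\]
This operation multiplies Laplace transforms by $e^{qx}e^{K_qx}G_q$. Since $V_x+\int_0^\infty W_x(s)\dd s=e^{Kx}G$, dominated convergence shows that, as $t\to\infty$,
\begin{equation}\label{eq:transfer}
\bm u(t)\to\bm u_\infty\quad\Longrightarrow\quad(L_x\bm u)(t)\to\bm u_\infty e^{Kx}G .
\end{equation}
This holds for ordinary limits and, since $L_x$ commutes with $\bm u\mapsto\int_0^{\,\cdot}\bm u(s)\dd s$, also for Ces\`aro limits, that is, limits of time averages.

Fix $\al\in\Z$, let $\bm m(t)=\E_{\al}[\A_t]=\al e^{Tt}$, and define
\begin{equation}\label{eq:pf}
\bm p(t)=\bm m(t)-(L_0\bm m^+)(t),\qquad
\bm f(t,x)=\al^+W_x(t-x)+\big(L_x(\bm pT)^+\big)(t-x).
\end{equation}
The function $\bm p$ is bounded and continuous. By Lemma~\ref{lem:algebra}, $\bm f$ is continuous on $\{0\le x\le t\}$, and bounded when $x$ stays in a compact set.

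\begin{Proposition}\label{prop:transient}
For every $t>0$,
\[
\E_{\al}\big[\A_t\Indic{Q_t\in\dd x}\big]=\bm p(t)\,\delta_0(\dd x)+\bm f(t,x)\Indic{0<x<t}\,\dd x+\al^+V_t\,\delta_t(\dd x).
\]
\end{Proposition}

\begin{proof}
Take $\sigma=\infty$ in Theorem~\ref{th:occ}. The total mass of $\bm\mu$ is the Laplace transform $\widehat{\bm m}(q)$ of $\bm m$. The first block of $G_q$ is $I$ and $\bm p_q^+=\bm0$, so \eqref{eq:occ} shows that the mass on $(0,\infty)$ is $\widehat{\bm m}^+(q)G_q$. Hence $\bm p_q=\widehat{\bm m}(q)-\widehat{\bm m}^+(q)G_q$, which is the transform of $\bm p(t)$.

Now integrate both sides of the claim against a continuous function of $x$ with compact support. The two resulting functions of $t$ are bounded and right-continuous. By \eqref{eq:pf} and \eqref{eq:occ} they have the same Laplace transform, so they coincide.
\end{proof}

\subsection{The limiting distribution}

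The remaining hypotheses are those of \cite[Conditions 4.6 and 4.7]{BNNP}. Of the first, positive recurrence, we need only the following consequence, which is recorded there.

\begin{Condition}\label{cond:rec}
$\E_{\al}[\tau]<\infty$ for all $\al\in\Z^+$.
\end{Condition}

By Theorem~\ref{th:passage} this gives $\Psi\one=\one$, and then $U\one=\bm0$ by \eqref{eq:rows}. By \eqref{eq:exc}, $\int_0^\infty\al^+e^{Kx}\one\,\dd x\le\E_{\al}[\tau]<\infty$ for all $\al\in\Z^+$, so $K$ is stable by Lemma~\ref{lem:cone}(a).

\begin{Condition}\label{cond:simple}
The eigenvalue $0$ of $U$ is simple, with left eigenvector $\bm v_0$ satisfying $\bm v_0\one=1$.
\end{Condition}

\begin{theorem}\label{th:main}
Assume Conditions \ref{cond:rec} and \ref{cond:simple}, and let $\al\in\Z$. In the Ces\`aro sense,
\begin{align}
\lim_{t\to\infty}\E_{\al}\big[\A_t\Indic{Q_t=0}\big]&=c_-\big(\bm0,\ \bm v_0,\ \bm v_0D^{-0}(-C^0)^{-1}\big),\label{eq:atom}\\
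\lim_{t\to\infty}\frac{\dd}{\dd x}\E_{\al}\big[\A_t\Indic{Q_t\in(0,x)}\big]&=\big(\Pi^+(x),\ \Pi^-(x),\ \Pi^0(x)\big),\qquad x>0,\label{eq:density}
\end{align}
where
\[
\Pi^+(x)=c_-\bm v_0D^{-+*}e^{Kx},\quad \Pi^-(x)=\Pi^+(x)\Psi,\quad
\Pi^0(x)=\Pi^+(x)(D^{+0}+\Psi D^{-0})(-C^0)^{-1}
\]
and
\begin{equation}\label{eq:c}
c_-^{-1}=1+\bm v_0D^{-0}(-C^0)^{-1}\one-\bm v_0D^{-+*}K^{-1}\big(2\one+(D^{+0}+\Psi D^{-0})(-C^0)^{-1}\one\big).
\end{equation}
In particular, any of these limits that exists in the ordinary sense has the stated value. They all do so if and only if $\al e^{Tt}$ converges, which is always the case when $T$ has no nonzero purely imaginary eigenvalue.
\end{theorem}

\begin{proof}
Being bounded, $\bm m(t)=\al e^{Tt}$ is the sum of a constant $\bm m_\infty$, undamped oscillations coming from the nonzero imaginary eigenvalues of $T$, and a term that tends to zero. Thus $\bm m_\infty$ is its Ces\`aro limit, $\bm m_\infty T=\bm0$ and $\bm m_\infty\one=1$.

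By Proposition~\ref{prop:transient}, the quantities whose limits are taken in \eqref{eq:atom} and \eqref{eq:density} are $\bm p(t)$ and, for $t>x$, $\bm f(t,x)$. By \eqref{eq:transfer} and \eqref{eq:pf},
\[
\bm p(t)\to\bm p_\infty:=\bm m_\infty-\bm m_\infty^+G,\qquad \bm f(t,x)\to(\bm p_\infty T)^+e^{Kx}G
\]
in the Ces\`aro sense, and in the ordinary sense if $\bm m(t)$ converges.

We now identify $\bm p_\infty$. We have $\bm p_\infty^+=\bm0$ and, by \eqref{eq:key},
\[
\bm p_\infty T=-\bm m_\infty^+KG\Lambda=\big(-\bm m_\infty^+K,\ \ \bm m_\infty^+K\Psi,\ \ \bm0\big).
\]
The third block gives $\bm p_\infty^0=\bm p_\infty^-D^{-0}(-C^0)^{-1}$. The first two then read
\[
(\bm p_\infty T)^+=\bm p_\infty^-D^{-+*}=-\bm m_\infty^+K,\qquad \bm p_\infty^-C^{-*}=\bm m_\infty^+K\Psi .
\]
Hence $\bm p_\infty^-U=\bm0$, so $\bm p_\infty^-=c_-\bm v_0$ for a scalar $c_-$. This proves \eqref{eq:atom} and \eqref{eq:density}. As $K$ is stable, the limiting density integrates to $-\bm m_\infty^+K(-K)^{-1}G=\bm m_\infty^+G$. The total limiting mass is therefore $\bm p_\infty\one+\bm m_\infty^+G\one=\bm m_\infty\one=1$. Written out with $\Psi\one=\one$, this is \eqref{eq:c}.

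Finally, suppose that all the limits exist in the ordinary sense. By bounded convergence, $\E_{\al}[\A_t\Indic{Q_t\le x}]$ converges for each $x$. The total limiting mass is one, so $\lim_t\Prob_{\al}(Q_t>x)$ tends to $0$ as $x\to\infty$. Since the orbit is bounded, $\bm m(t)=\E_{\al}[\A_t]$ converges.
\end{proof}

Multiplying by $\one$ shows that $c_-$ is the limiting probability of $\{Q_t=0,\ \A_t\in\Z^-\}$, and that the stationary density of the queue is $\pi(x)=2\Pi^+(x)\one+\Pi^0(x)\one$. If $\Z^0$ is empty, then $D^{-+*}=D^{-+}$, $K=C^++\Psi D^{-+}$ and $c_-=(1-2\bm v_0D^{-+}K^{-1}\one)^{-1}$. These are Theorem 4.11 and Corollary 4.12 of \cite{BNNP}.

\begin{remark}
For nonempty $\Z^0$, Theorem~\ref{th:main} is \cite[Theorem 5.6]{BNNP} with two slips of the arXiv version corrected. The normalising constant there lacks the second term of \eqref{eq:c}, which is the mass of $\Z^0$ at level zero. Also, $\bm v_0$ is described there as a null vector of $K$, which is stable, rather than of $U$.
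\end{remark}

The last example shows that Ces\`aro limits cannot be avoided under the hypotheses of \cite{BNNP} alone.

\begin{Example}
Let
\[
\Theta=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad
T=\begin{pmatrix}\Theta-2I&2I\\ I&\Theta-I\end{pmatrix}.
\]
Let $\Z^0$ be empty, and let $\Z^+$ and $\Z^-$ be copies of the circle $\{(1,0,0)e^{\Theta t}:t\ge0\}$, which passes through the three unit vectors. The orbit rotates deterministically, and it changes copy according to a two-state Markov chain $\{\varphi_t\}$ which leaves $+$ at rate $2$ and $-$ at rate $1$. So $Q$ is an ordinary positive recurrent fluid queue.

The eigenvalues of $\Theta$ are $0$ and $\pm\mathrm i\sqrt3$. By Theorem~\ref{th:passage}, $e^{U}=\E[e^{\Theta\tau^1}]$ when $\varphi_0=-$, and this matrix has eigenvalues $1$ and $\E[e^{\pm\mathrm i\sqrt3\tau^1}]$. The last two differ from $1$ because $\tau^1$ is not lattice, so Condition~\ref{cond:simple} holds. Nevertheless, for $\al\in\Z^+$,
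\[
\frac{\dd}{\dd x}\E_{\al}\big[\A^+_t\Indic{Q_t\in(0,x)}\big]=\al^+e^{\Theta t}\,\frac{\dd}{\dd x}\Prob_{\al}\big(Q_t\in(0,x),\ \varphi_t=+\big).
\]
The scalar factor tends to $e^{-x}/3$, by Theorem~\ref{th:main} for the two-state model, while $\al^+e^{\Theta t}$ keeps rotating. The ordinary limit in \eqref{eq:density} does not exist.
\end{Example}

\end{document}
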